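\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\ess}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\on}[1]{\langle #1\rangle}
\newcommand{\ifi}{\operatorname{ifib}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\df}{\operatorname{def}}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
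\newtheorem{Def}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral excision for cubes of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a homotopy cartesian $n$-cube of connective ring spectra whose maps are $0$-connected in all directions but possibly one. We show that the cube $K(\A)\to TC(\A)$ given by the integral cyclotomic trace is homotopy cartesian if $n\leq 4$, and also for $n=5$ if there is no exceptional direction. Both bounds are sharp. For arbitrary $n$ the failure is annihilated by an integer depending on $n$ alone, and we characterize the primes that can occur.

The positive results hold for all truncating invariants and, under a condition on $\pi_{-1}$, for $(-1)$-connective ring spectra. They are false for $(-2)$-connective ring spectra.
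\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a space is glued from finitely many closed pieces, its cohomology can be assembled from that of the pieces and their intersections. Algebraic K-theory does not behave this way for closed subschemes, but with two pieces the error is understood: it is the same as the error made by topological cyclic homology.

This was proved rationally by Corti\~nas \cite{Cor}, in terms of cyclic homology, and with finite coefficients by Geisser and Hesselholt \cite{GH}. The integral statement is due to Dundas and Kittang \cite[Theorem 1.1]{DK}: the homotopy fiber $\Kinv$ of the cyclotomic trace preserves homotopy cartesian squares of connective ring spectra and $0$-connected maps. Land and Tamme \cite{LT} later showed that it is enough for the maps in one direction to be $0$-connected, and that $\Kinv$ can be replaced by any truncating invariant.

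With more than two pieces the square becomes a cube, and the obvious induction breaks down. The faces of a cartesian cube need not be cartesian, and the intermediate pullbacks need not be connective. In \cite[Section 3]{DK08} Dundas and Kittang get around this, after profinite completion, by assuming that every vertex maps by a $0$-connected map to the homotopy limit of the vertices after it. They also point out that this assumption is not optimal.

In this paper we find out what happens when it is dropped. The answer depends on the dimension of the cube.

\begin{theo}\label{thm:main}
Let $\A$ be a homotopy cartesian $n$-cube of $(-1)$-connective ring spectra and $(-1)$-connected maps, for instance any homotopy cartesian $n$-cube of connective ring spectra. Assume that the maps in at least $n-1$ of the $n$ directions are $0$-connected, and consider the $(n+1)$-cube
$$trc_\A\colon K(\A)\to TC(\A).$$
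\begin{enumerate}
\item If $n\leq 4$, or if $n=5$ and all the maps are $0$-connected, then $trc_\A$ is homotopy cartesian.
\item For every $n$, the iterated homotopy fiber of $trc_\A$ is annihilated by a positive integer which depends only on $n$.
\end{enumerate}
The same conclusions hold for the cube $E(\A)$, for any truncating invariant $E$.
\end{theo}

None of the numerical hypotheses can be relaxed.

\begin{theo}\label{thm:sharp}
In each of the following classes there is a homotopy cartesian cube $\A$ of $\Q$-algebras for which $trc_\A$ is not homotopy cartesian:
\begin{enumerate}
\item $n$-cubes of discrete commutative rings and surjections, for any $n\geq 6$;
\item $n$-cubes of discrete commutative rings with surjections in $n-1$ directions, for any $n\geq 5$;
\item $n$-cubes of discrete rings with surjections in $n-2$ directions, for any $n\geq 2$;
\item squares of $(-1)$-connective ring spectra with $0$-connected maps in one direction and no condition in the other;
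\item $n$-cubes of $(-2)$-connective ring spectra and $m$-connected maps, for any $n\geq 2$ and any $m\geq 0$.
\end{enumerate}
In the last three cases $trc_\A$ is not even rationally cartesian.
\end{theo}

\begin{remark}
\begin{enumerate}
\item The new cases of Theorem \ref{thm:main} are those with $n\geq 3$. For squares of connective ring spectra it is the theorem of Land and Tamme, which we use. Trace methods were extended to $(-1)$-connective ring spectra by Levy \cite{Levy} and by Levy and Sosnilo \cite{LS}, and we regard the case of squares of such ring spectra as essentially known. The resolution in section \ref{sec:minusone} is a version of theirs.
\item Theorem \ref{thm:sharp}(3) is included for completeness: that some surjectivity is needed was already observed in \cite[Section 1]{DK08}, using the projective line. Other examples delimiting the nonconnective theory can be found in \cite{LS}.
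\item Land and Tamme also treat certain squares with no $0$-connected maps, such as Nisnevich squares. We prove no cubical version of that part of their theorem.
\end{enumerate}
\end{remark}

\subsection{Notation}\label{sec:notation}
Ring spectra are associative, and diagrams of spectra are homotopy coherent. A spectrum is \emph{$c$-connective} if its homotopy groups vanish below degree $c$, and a map is \emph{$m$-connected} if its homotopy fiber is $m$-connective. An integer \emph{annihilates} a spectrum if that multiple of the identity is null.

A \emph{localizing invariant} is a functor $E$ from small idempotent complete stable $\infty$-categories to spectra which takes exact sequences to fiber sequences. It is not required to preserve filtered colimits. We write $E(R)$ for $E(\Perf(R))$, and call $E$ \emph{truncating} if $E(R)\to E(\pi_0R)$ is an equivalence for all connective $R$. Here K-theory is nonconnective and $TC$ is integral, as in \cite{DK}. Both are localizing, and $\Kinv$ is truncating by the theorem of Dundas, Goodwillie and McCarthy \cite{DGM}; see \cite[Section 3]{LT}.

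Throughout, $P$ is a finite poset with a least element $0$. If $\X$ is a $P$-diagram of spectra, $\ifi\X$ is the homotopy fiber of $\X(0)\to\holim_{s\neq0}\X(s)$. When $P$ is the poset $P_n$ of subsets of $\{1,\dots,n\}$, this is the iterated homotopy fiber.

A \emph{lower set} is a nonempty, downward closed subset $\sigma\subseteq P$. If $X$ is a spectrum or a ring, $X\on\sigma$ is the diagram which is constant with value $X$ on $\sigma$ and zero elsewhere. For $\tau\subseteq\sigma$ there is a restriction map $X\on\sigma\to X\on\tau$. Let $\|\sigma\|$ be the cofiber of $\Sigma^\infty_+|\sigma\setminus\{0\}|\to\ess$, where the bars denote the nerve. Then
$$\ifi X\on\sigma\simeq\map(\|\sigma\|,X),$$
naturally in $X$ and $\sigma$. A lower set in $P_n$ is a simplicial complex on at most $n$ vertices, and the homology of $\|\sigma\|$ is its reduced homology shifted up by one.

\subsection{Side results}\label{sec:side}
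Rational invariants do not see the obstruction, so the theorems of Cuntz and Quillen \cite{CQ} and of Corti\~nas \cite{Cor} extend to all dimensions.

\begin{prop}\label{prop:rational}
Let $\A$ be as in Theorem \ref{thm:main}, with $n$ arbitrary. Then the periodic cyclic homology cube $HP(\A\otimes\Q)$ is homotopy cartesian, and
$$\ifi K(\A)\otimes\Q\simeq\Sigma\ifi HC(\A\otimes\Q).$$
\end{prop}

There are also two situations where the torsion can be controlled in all dimensions.

\begin{prop}\label{prop:special}
Let $\A$ be as in Theorem \ref{thm:main}, with $n$ arbitrary, the ring spectra connective, and the maps in the first $n-1$ directions $0$-connected. Let $E$ be a truncating invariant.
\begin{enumerate}
\item If the prime $p$ is nilpotent in $\pi_0\A(\emptyset)$, then $\ifi E(\A)$ is annihilated by an integer prime to $p$.
\item If all squares in $\pi_0\A$ spanned by two of the first $n-1$ directions are pushouts of rings, then $E(\A)$ is homotopy cartesian.
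\end{enumerate}
\end{prop}

The hypothesis of \cite{DK08} recalled above makes the iterated fiber of every face connective, and so implies the hypothesis in (2).

\subsection{The core of the proof of Theorem \ref{thm:main}}\label{sec:outline}
We view an $n$-cube as a map of $(n-1)$-cubes, pointing in the exceptional direction, and we allow other shapes than cubes.

\begin{Def}
A map $f\colon\A\to\B$ of $P$-diagrams of $(-1)$-connective ring spectra is \emph{admissible} if the maps within $\A$ and within $\B$ are $0$-connected, each $\A(s)\to\B(s)$ is $(-1)$-connected, and $\ifi\A\to\ifi\B$ is an equivalence. Its \emph{defect} is
$$\df_E(f)=\hofib\{\ifi E(\A)\to\ifi E(\B)\}.$$
\end{Def}

If $\sigma$ is a lower set and $T$ is a set of lower sets contained in $\sigma$, let $M(\sigma,T)$ be the cofiber of
$$\bigvee_{\tau\in T}\|\tau\|\to\|\sigma\|.$$
We call $(\sigma,T)$ \emph{balanced} if the finite spectrum $M(\sigma,T)$ is rationally trivial. Let $\Pi(P)$ be the finite set of primes $p$ such that $H_*(M(\sigma,T);\Z)$ has $p$-torsion for some balanced pair. Let $\Pi_0(P)$ be the subset obtained by allowing only $T=\emptyset$.

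\begin{theo}\label{thm:poset}
\begin{enumerate}
\item There is a positive integer, depending only on $P$ and with all its prime factors in $\Pi(P)$, which annihilates $\df_E(f)$ for every admissible $f$ and every truncating $E$.
\item For each $p\in\Pi(P)$ there is an admissible map $f$ of diagrams of discrete commutative $\Q$-algebras such that $\df_{\Kinv}(f)$ is not $p$-locally trivial.
\end{enumerate}
If only admissible maps with $\B=0$ are considered, both statements hold with $\Pi_0(P)$ in place of $\Pi(P)$.
\end{theo}

The commutative case suggests the proof. A point of $\operatorname{Spec}\pi_0\A(0)$ lies on some of the closed subschemes $\operatorname{Spec}\pi_0\A(s)$, and this singles out a lower set $\sigma$. The points above it in $\operatorname{Spec}\pi_0\B(0)$ give lower sets $\tau$. Admissibility tests the resulting configuration with coefficients in a field, whereas excision tests it with coefficients in $E$. The two tests differ by torsion.

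Prime ideals are of little use here, since our rings are noncommutative and $E$ need not be invariant under nil ideals. In section \ref{sec:strata} we replace points by the layers of a finite filtration by ideals. In section \ref{sec:layers} we show that each layer gives a balanced pair, and compute its contribution to the defect. Section \ref{sec:minusone} deals with $\pi_{-1}$. In section \ref{sec:examples} we find the dimensions in which torsion first appears, and finish the proofs.

\section{Excision and strata}\label{sec:strata}

Fix a truncating invariant $E$. In this section and the next, the word \emph{ring} by itself means a discrete ring, not necessarily unital. Ideals are two-sided.

\subsection{Rings without unit}
By \cite[Theorem 3.3 and Corollary 3.5]{LT}, $E$ takes pullback squares of unital rings along a surjection to homotopy cartesian squares, and it takes surjections with nilpotent kernel to equivalences. For a ring $R$, put
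$$E(R)=\hofib\{E(\Z\ltimes R)\to E(\Z)\}.$$
It follows that this agrees with the old definition when $R$ is unital, that short exact sequences of rings give fiber sequences, and that nilpotent rings are sent to zero.

Call a ring map $g\colon R\to R'$ a \emph{nil-isomorphism} if its kernel is nilpotent and its image contains $(R')^l$ for some $l$. Then $E(g)$ is an equivalence. Indeed, $R\to g(R)$ has nilpotent kernel, and $(R')^l$ is an ideal with nilpotent quotient in both $g(R)$ and $R'$.

\subsection{Filtering by a family of ideals}\label{sec:filt}
Let $U$ be an ideal in a ring $R$, and let $(R_\lambda)_{\lambda\in\Lambda}$ be a finite family of ideals in $R$. For $x\subseteq\Lambda$ put
$$L_x=U\cap\bigcap_{\lambda\notin x}R_\lambda,\qquad Q_x=\sum_{\lambda\in x}R_\lambda.$$
List the subsets $x_1,x_2,\dots$ of $\Lambda$ in order of nondecreasing cardinality, and let $F_j=\sum_{i\leq j}L_{x_i}$. This is a finite filtration which starts with $F_0=0$ and ends with $U$. For $x=x_j$ we have
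\begin{equation}\label{eq:layer}
F_j=F_{j-1}+L_x,\qquad F_{j-1}\subseteq Q_x,\qquad Q_xL_x+L_xQ_x\subseteq F_{j-1}.
\end{equation}
The middle relation holds because for $i<j$ there is a $\lambda\in x\setminus x_i$, so that $L_{x_i}\subseteq R_\lambda$. The last one holds because $R_\lambda\cap L_x=L_{x\setminus\{\lambda\}}$ for $\lambda\in x$.

\begin{Def}
A \emph{system} is a ring $R$ with ideals $(R_s)_{s\in P}$ such that $R_0=0$ and $R_s\subseteq R_t$ for $s\leq t$. We write
$$\Phi(R)=\ifi\{s\mapsto E(R/R_s)\}.$$
Taking $U=R$ and $\Lambda=P$ above, the \emph{stratum} at $x\subseteq P$ is the ring $R[x]=(L_x+Q_x)/Q_x$.
\end{Def}

\begin{lemma}\label{lem:strata}
The spectrum $\Phi(R)$ has a finite filtration, natural in the system $R$, with one subquotient $\map(\|\rho\|,E(R[\rho]))$ for each lower set $\rho$.
\end{lemma}
\begin{proof}
Filter $R/R_s$ by the images of the $F_j$. The $j$th subquotient is
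$$\mathrm{gr}_j(s)=(F_j+R_s)/(F_{j-1}+R_s).$$
Let $x=x_j$. If $s\notin x$, then $\mathrm{gr}_j(s)=0$. If $s\in x$, then \eqref{eq:layer} gives a surjection $\mathrm{gr}_j(s)\to R[x]$. Its kernel is the image of $L_x\cap Q_x$, which has square zero.

If $x$ is not a lower set, then $R[x]=0$. For either $0\notin x$ and $L_x=0$, or there are $s\leq t$ with $s\notin x$ and $t\in x$, in which case $L_x\subseteq R_s\subseteq R_t\subseteq Q_x$. If $x$ is a lower set, the surjections form a termwise nil-isomorphism $\mathrm{gr}_j\to R[x]\on x$. Now apply $\ifi E$.
\end{proof}

\subsection{Lifting and evaluating cohomology classes}
Let $k$ be $\Z$ or $\F_p$, and let $h$ be the cardinality of $P$. We write $H_i(\tau)$ and $H^i(\tau)=\pi_{-i}\ifi k\on\tau$ for the homology and cohomology of $\|\tau\|$ with coefficients in $k$.

Let $\X$ be a $P$-diagram of $k$-module spectra. A \emph{$\tau$-lift} of $m\in\pi_0\X(0)$ is a homotopy class of $k$-linear maps $\alpha\colon k\on\tau\to\X$ sending $1$ to $m$. It takes a class $\xi\in H^i(\tau)$ to a class $\alpha_*\xi\in\pi_{-i}\ifi\X$.

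\begin{lemma}\label{lem:lift}
Let $\X$ be a $P$-diagram of left modules over a connective $k$-algebra $R$. Let $\tau$ be a lower set, and let $L\subseteq\pi_0R$ be an ideal which annihilates $\pi_*\X(s)$ for all $s\notin\tau$. Then every element of $L^h\cdot\pi_0\X(0)$ has a $\tau$-lift, and the difference of two $\tau$-lifts of the same element is annihilated by $L^h$.
\end{lemma}
\begin{proof}
The kernel of $k\on P\to k\on\tau$ is the left Kan extension of the constant diagram on $P\setminus\tau$. Hence there is a fiber sequence of left $R$-modules
$$\map_k(k\on\tau,\X)\to\X(0)\to\holim_{s\notin\tau}\X(s).$$
The Bousfield--Kan spectral sequence for the last term has at most $h$ nonzero columns, each annihilated by $L$. So $L^h$ annihilates its homotopy groups, and the long exact sequence gives both claims.
\end{proof}

In the other direction, let $D$ be a discrete $k$-module and $q\colon\X\to D\on\rho$ a map. A class $\eta\in\pi_{-i}\ifi\X$ gives an element of $H^i(\|\rho\|;D)$, which can be evaluated on $z\in H_i(\rho)$. We write $\eta(z)\in D$ for the result. This is natural in $\X$, $D$ and $\rho$. A map $k\on\tau\to D\on\rho$ is determined by the image of $1$, so if $\alpha$ is a $\tau$-lift of $m$, then
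\begin{equation}\label{eq:eval}
(\alpha_*\xi)(z)=\xi(z)\,q(m)\ \text{ if }\rho=\tau,\qquad
(\alpha_*\xi)(z)=0\ \text{ if }q(m)=0.
\end{equation}
In the applications $\X$ is connective, and $q$ is the evident quotient map of $\pi_0\X$.

\section{The layers of an admissible map}\label{sec:layers}

Until section \ref{sec:assemble}, $f\colon\A\to\B$ is an admissible map of diagrams of connective $k$-algebras, with $k=\Z$ or $k=\F_p$. If $k=\Z$, fix a positive integer $N$ which annihilates the torsion in $H_*(\tau)$, and hence in $H^*(\tau)$, for all lower sets $\tau$. If $k=\F_p$, put $N=1$. From now on ``torsion'' refers to the $k$-module structure, so over $\F_p$ it means zero. A lower set $\tau$ is \emph{essential} if $H_*(\tau)$ is not torsion.

Put $A=\pi_0\A(0)$ and $B=\pi_0\B(0)$, and write $\pi_0\A(s)=A/I_s$ and $\pi_0\B(s)=B/J_s$. For a lower set $\tau$ we have the ideals
$$L_\tau=\bigcap_{s\notin\tau}J_s,\qquad Q_\tau=\sum_{s\in\tau}J_s$$
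in $B$, and the ideals
$$L'_\tau=f^{-1}(L_\tau^h+Q_\tau),\qquad Q'_\tau=f^{-1}(Q_\tau)$$
in $A$. Note that $I_s\subseteq Q'_\tau$ for $s\in\tau$.

We have not assumed that $A\to B$ is surjective. However, it is close to being so on the strata that matter.

\begin{lemma}\label{lem:onto}
If $\tau$ is essential, then $L_\tau^h+Q_\tau=f(L'_\tau)+Q_\tau$.
\end{lemma}
\begin{proof}
Choose $\xi\in H^i(\tau)$ and $z\in H_i(\tau)$ with $\xi(z)=1$. Let $b\in L_\tau^h$, and let $\beta\colon k\on\tau\to\B$ be a $\tau$-lift of $b$. As $f$ is admissible, $\beta_*\xi=f_*\eta$ for some $\eta\in\pi_{-i}\ifi\A$. By \eqref{eq:eval}, the class of $b$ in $B/Q_\tau$ is $(f_*\eta)(z)$. This is the image of $\eta(z)\in A/Q'_\tau$. Hence $L_\tau^h\subseteq f(A)+Q_\tau$, which is what we need.
\end{proof}

\subsection{Layers}\label{sec:deflayer}
Apply section \ref{sec:filt} to the ideal $U=NA$ in $A$ and to the family consisting of the $I_s$ for $s\in P$, together with the $Q'_\tau$ and the $L'_\tau$ for $\tau$ essential. The family is indexed by the evident disjoint union. Fix one step $j$ of the resulting filtration, and write
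$$F'=F_{j-1},\qquad F=F_j,\qquad \fc=L_{x_j},\qquad\fa=Q_{x_j}.$$
Call a member of the family \emph{marked} if its index lies in $x_j$. The marked ideals are contained in $\fa$, the unmarked ones contain $\fc$, and
$$F=F'+\fc,\qquad\fa\fc+\fc\fa\subseteq F',\qquad\fc\subseteq NA.$$
To this layer we attach
\begin{align*}
\sigma&=\{s\in P\mid I_s\text{ is marked}\},\\
T&=\{\tau\text{ essential}\mid Q'_\tau\text{ is marked and }L'_\tau\text{ is unmarked}\}.
\end{align*}
The layer is \emph{negligible} if some power of $\fc$ lies in $\fa$. In that case $F/F'$ is nilpotent. Since $\fc\subseteq NA$, the layer is negligible as soon as $N\fc^l\subseteq\fa$ for some $l$.

\begin{prop}\label{prop:balanced}
If the layer is not negligible, then $\sigma$ is a lower set containing every $\tau\in T$, and $H_*(M(\sigma,T);k)$ is torsion. In particular $(\sigma,T)$ is balanced.
\end{prop}
\begin{proof}
Since $\fc\not\subseteq\fa$, a member of the family is marked if and only if it lies in $\fa$. So $\sigma$ is a lower set. If $s\in\tau\in T$, then $I_s\subseteq Q'_\tau\subseteq\fa$, so $\tau\subseteq\sigma$. We must show that for each $i$ the kernel and the cokernel of
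$$\phi\colon\bigoplus_{\tau\in T}H_i(\tau)\to H_i(\sigma)$$
are torsion.

\emph{The kernel.} No member of $T$ is properly contained in another. For if $\tau'\subsetneq\tau$, then $L_{\tau'}+Q_{\tau'}\subseteq Q_\tau$, and if both were in $T$ we would get $\fc\subseteq L'_{\tau'}\subseteq Q'_\tau\subseteq\fa$. Thus for distinct $\tau,\tau'\in T$ there is an $s\in\tau'\setminus\tau$, and therefore $L_\tau\subseteq J_s\subseteq Q_{\tau'}$.

Suppose the kernel of $\phi$ is not torsion. Then there is a $z=(z_\tau)$ which is indivisible modulo torsion and for which $\phi(z)$ is torsion. Choose $\xi_\tau\in H^i(\tau)$ with $\sum_\tau\xi_\tau(z_\tau)=1$.

Let $a\in\fc$. For each $\tau\in T$ choose $b_\tau\in L_\tau^h$ congruent to $f(a)$ modulo $Q_\tau$, and a $\tau$-lift $\beta_\tau\colon k\on\tau\to\B$ of $b_\tau$. Let $\eta\in\pi_{-i}\ifi\A$ be the class with
$$f_*\eta=\sum_{\tau\in T}(\beta_\tau)_*\xi_\tau.$$
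By \eqref{eq:eval} and the inclusions $L_\tau\subseteq Q_{\tau'}$, we have $(f_*\eta)(z_\tau)=\xi_\tau(z_\tau)f(a)$ in $B/Q_\tau$. The map $A/Q'_\tau\to B/Q_\tau$ is injective, so $\eta(z_\tau)=\xi_\tau(z_\tau)a$ in $A/Q'_\tau$, and hence in $A/\fa$.

Summing over $\tau$, we find that evaluation through $\A\to(A/\fa)\on\sigma$ gives $\eta(\phi(z))=a$. But $N\phi(z)=0$. So $N\fc\subseteq\fa$, a contradiction.

\emph{The cokernel.} Suppose the cokernel of $\phi$ is not torsion. Then there are $\xi_0\in H^i(\sigma)$ and $z\in H_i(\sigma)$ such that $\xi_0(z)=1$ and $\xi_0$ vanishes on the image of $\phi$. Put $\xi=N\xi_0$, and let $\cZ$ be the set of lower sets $\rho\subseteq\sigma$ on which $\xi$ restricts to zero. It is closed under passing to smaller lower sets. It contains $T$ and all inessential lower sets in $\sigma$, because the restriction of $\xi_0$ to any of these is torsion.

We claim that for some $l$
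\begin{equation}\label{eq:cover}
f(\fc^l)\subseteq\sum_{\rho\in\cZ}L_\rho^h+Bf(\fa),
\end{equation}
where $Bf(\fa)$ is the left ideal generated by $f(\fa)$. To prove this, call an ideal $J\subseteq B$ \emph{large} if $f(\fc^l)\subseteq J+Bf(\fa)$ for some $l$. Clearly $J$ is large if $J+Bf(\fa)$ contains a large ideal. A product of large ideals $J$ and $J'$ is large, since
$$f(\fc^{l+l'})\subseteq(J+Bf(\fa))f(\fc^{l'})\subseteq Jf(\fc^{l'})+Bf(\fa)\subseteq JJ'+Bf(\fa).$$

We show by descending induction that $Q_\tau$ is large for every lower set $\tau\notin\cZ$. If there is an $s\in\tau\setminus\sigma$, then $f(\fc)\subseteq f(I_s)\subseteq Q_\tau$. Otherwise $\tau\subseteq\sigma$, so $\tau$ is essential and not in $T$. If $Q'_\tau$ is unmarked, then again $f(\fc)\subseteq Q_\tau$.

In the remaining case $L'_\tau$ is marked, and Lemma \ref{lem:onto} gives $L_\tau^h\subseteq f(\fa)+Q_\tau$. For $s\notin\tau$ we have $Q_\tau+J_s=Q_{\tau'}$, where $\tau'=\tau\cup\{t\mid t\leq s\}$, and this ideal is large by induction. The product of these ideals over all $s\notin\tau$ lies in $Q_\tau+L_\tau$, so its $h$th power lies in $Q_\tau+f(\fa)$. Hence $Q_\tau$ is large.

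It follows that $\prod_{\tau\notin\cZ}Q_\tau$, taken in any order, is large. It is a sum of products $\prod_{\tau\notin\cZ}J_{s(\tau)}$ with $s(\tau)\in\tau$. Such a product vanishes if some $s(\tau)$ is $0$. If not, let $\rho$ be the lower set of those $s$ which are not greater than or equal to any $s(\tau)$. The product lies in $L_\rho$. Furthermore $\rho\in\cZ$, since otherwise $s(\rho)$ would be an element of $\rho$. So $\sum_{\rho\in\cZ}L_\rho$ is large. Some power of this sum lies in $\sum_{\rho\in\cZ}L_\rho^h$, and \eqref{eq:cover} follows. We may take $l\geq h$.

Now consider the diagrams
$$\X=\A\otimes_{\A(0)}A/\fa,\qquad\Y=\B\otimes_{\A(0)}A/\fa$$
of left modules over $\A(0)$ and $\B(0)$, respectively. The tensor products are derived, so $f$ still induces an equivalence $\ifi\X\to\ifi\Y$. The groups $\pi_*\X(s)$ and $\pi_*\Y(s)$ are annihilated on the left by $I_s$ and $J_s$, respectively. Also, $\pi_0\X(s)=A/\fa$ for $s\in\sigma$, and $\pi_0\Y(0)=B/Bf(\fa)$.

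Let $a\in\fc^l$. Since $\fc\subseteq I_s$ for $s\notin\sigma$, Lemma \ref{lem:lift} gives a $\sigma$-lift $\alpha\colon k\on\sigma\to\X$ of the class of $a$. By \eqref{eq:cover}, $f(a)=\sum_{\rho\in\cZ}b_\rho$ in $\pi_0\Y(0)$, with $b_\rho\in L_\rho^h$. Choose a $\rho$-lift of each $b_\rho$, precompose with $k\on\sigma\to k\on\rho$, and add. The result is a $\sigma$-lift $\beta\colon k\on\sigma\to\Y$ of $f(a)$, and $\beta_*\xi=0$ by the definition of $\cZ$.

The map $f\alpha$ is another $\sigma$-lift of $f(a)$. Let $c\in\fc^h$. Then $f(c)\in L_\sigma^h$, so Lemma \ref{lem:lift} shows that $f(c)$ annihilates $f\alpha-\beta$. Therefore $f_*((c\alpha)_*\xi)=0$, and so $(c\alpha)_*\xi=0$. Evaluating on $z$ through $\X\to(A/\fa)\on\sigma$, we get $Nca=0$ in $A/\fa$. Thus $N\fc^{h+l}\subseteq\fa$, a contradiction.
\end{proof}

\subsection{The contribution of a layer}
Let $F'_B\subseteq F_B$ be the ideals of $B$ generated by $f(F')$ and $f(F)$. We make
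$$G=F/F'\qquad\text{and}\qquad C=F_B/F'_B$$
into systems by letting $G_s$ and $C_s$ be the images of $F\cap I_s$ and $F_B\cap J_s$. Thus $G/G_s=(F+I_s)/(F'+I_s)$, and similarly for $C$. The map $f$ induces a map of systems $G\to C$.

\begin{prop}\label{prop:layer}
The homotopy fiber of $\Phi(G)\to\Phi(C)$ has a finite filtration whose subquotients are, up to shifts,
\begin{enumerate}
\item $\map(M(\sigma,T),E(G))$, which is omitted if the layer is negligible, and
\item $\map(M(\rho,\emptyset),E(C[\rho]))$, one for each inessential lower set $\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin by identifying the essential strata of $C$. Let $\rho$ be essential. By Lemma \ref{lem:onto}, $f(L'_\rho)+Q_\rho$ is an ideal of $B$. So for every ideal $I\subseteq A$ we have
\begin{equation}\label{eq:sandwich}
f(L'_\rho)\cdot Bf(I)B\cdot f(L'_\rho)\subseteq f(L'_\rho IL'_\rho)+Q_\rho.
\end{equation}
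In the ring $B/(F'_B+Q_\rho)$, let $V(\rho)$ be the image of $F_B$, and let $W$ be the common image of $L_\rho^h$ and $L'_\rho$. Both are ideals, and $V(\rho)$ is generated by the image of $\fc$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:WVW}
W\,V(\rho)\,W\text{ is contained in the image of }L'_\rho\,\fc\,L'_\rho.
\end{equation}

The surjection $C\to V(\rho)$ induces a map $C[\rho]\to V(\rho)$, which has three properties.
\begin{itemize}
\item Its kernel has square zero, since $(F_B\cap Q_\rho)^2\subseteq\sum_{s\in\rho}F_B\cap J_s$.
\item Its image contains $WV(\rho)$, since $L_\rho F_B\subseteq F_B\cap J_s$ for $s\notin\rho$.
\item Some power of its image lies in $W$, since the image lies in the image of each $J_s$ with $s\notin\rho$, and the product of these $J_s$ lies in $L_\rho$.
\end{itemize}

Suppose $\rho\notin T$. If $Q'_\rho$ is unmarked, then $f(\fc)\subseteq Q_\rho$ and $V(\rho)=0$. Otherwise $L'_\rho$ is marked, so $L'_\rho\fc\subseteq F'$, and $WV(\rho)W=0$ by \eqref{eq:WVW}. In both cases $C[\rho]$ is nilpotent.

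Suppose $\rho\in T$. Then $\fc\subseteq L'_\rho$, so $V(\rho)\subseteq W$, and $C[\rho]\to V(\rho)$ is a nil-isomorphism. The map $G\to V(\rho)$ is also a nil-isomorphism. Indeed, its image contains $V(\rho)^3$ by \eqref{eq:WVW}. If $a\in\fc$ represents an element of its kernel, then $f(a)\in F'_B+Q_\rho$, and \eqref{eq:sandwich} with $I=F'$ gives $\fc a\fc\subseteq F'+Q'_\rho$. As $Q'_\rho$ is marked, $\fc^2a\fc\subseteq F'$. So the fourth power of the kernel is zero.

If the layer is negligible, it follows that $G$ and all essential strata of $C$ are nilpotent. Lemma \ref{lem:strata} then finishes the proof.

If the layer is not negligible, consider the system
$$V=\prod_{\tau\in T}V(\tau),\qquad V_s=\prod_{\tau\in T,\ s\notin\tau}V(\tau).$$
Its stratum $V[\rho]$ is $V(\rho)$ if $\rho\in T$, and zero otherwise. The evident map of systems $C\to V$ is therefore an $E$-equivalence on all essential strata. By the naturality in Lemma \ref{lem:strata}, the homotopy fiber of $\Phi(C)\to\Phi(V)$ is filtered by the spectra in (2).

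On the other hand, $G_s=G$ for $s\notin\sigma$. For $s\in\sigma$ we have $G_s^2=0$, since $FI_s\subseteq F'$. So $G\on\sigma\to\{s\mapsto G/G_s\}$ is a termwise nil-isomorphism. Its composite with the map to $\{s\mapsto V/V_s\}$ factors as
$$G\on\sigma\to\prod_{\tau\in T}G\on\tau\to\prod_{\tau\in T}V(\tau)\on\tau,$$
where the first map is restriction and the second is a termwise nil-isomorphism. Hence the homotopy fiber of $\Phi(G)\to\Phi(V)$ is the spectrum in (1). The fiber sequence of the composite $\Phi(G)\to\Phi(C)\to\Phi(V)$ gives the result.
\end{proof}

\subsection{Assembling the layers}\label{sec:assemble}
We now drop the assumption that the ring spectra are $k$-algebras.

\begin{prop}\label{prop:connective}
Let $f\colon\A\to\B$ be an admissible map of diagrams of connective ring spectra. Then $\df_E(f)$ has a filtration, of length bounded in terms of $P$, whose subquotients are shifts of spectra $\map(M(\sigma,T),E(R))$ with $(\sigma,T)$ balanced and $R$ a ring. If $\B=0$, only pairs with $T=\emptyset$ are needed.
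\end{prop}
\begin{proof}
Since $E$ is truncating, the defect depends only on $\pi_0f$. For $k=\Z$ or $k=\F_p$, the smash product of $f$ with the Eilenberg--Mac Lane spectrum of $k$ is an admissible map of diagrams of connective $k$-algebras. On $\pi_0$ it is $k\otimes\pi_0f$.

Let $N$ be the integer chosen for $k=\Z$. There is a short exact sequence of diagrams
$$N\pi_0\A\to\pi_0\A\to\pi_0\A/N$$
and a termwise nil-isomorphism $\pi_0\A/N\to\prod_{p\mid N}\pi_0\A/p$, and likewise for $\B$. So it is enough to filter the defects of $N\pi_0\A\to N\pi_0\B$ and of the maps $\pi_0\A/p\to\pi_0\B/p$ for $p\mid N$.

Use section \ref{sec:deflayer}, with $k=\Z$ for the first map and $k=\F_p$ for the others. The images of the $F_j$ filter the source, and the ideals they generate filter the target. The subquotients are the maps $\{s\mapsto G/G_s\}\to\{s\mapsto C/C_s\}$ of Proposition \ref{prop:layer}. The pairs $(\sigma,T)$ that occur there are balanced by Proposition \ref{prop:balanced}, and $(\rho,\emptyset)$ is balanced when $\rho$ is inessential. The number of layers is bounded in terms of $P$.

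If $\B=0$, then $Q'_\tau=A$ for all $\tau$. This ideal can only be marked in a negligible layer, so $T=\emptyset$ in all the others.
\end{proof}

\section{Ring spectra with a $\pi_{-1}$}\label{sec:minusone}

The construction in this section is taken from the proof of \cite[Theorem C]{Levy}, and is developed much further in \cite{LS}. We repeat it because we need to know that it preserves finite homotopy limits. A module is called connective if its underlying spectrum is.

\begin{lemma}\label{lem:resolution}
Let $R$ be a $(-1)$-connective ring spectrum. For $i=0,1$ there are a functor $\Gamma_i$ from ring spectra under $R$ to ring spectra, and an exact functor $\gamma_i$ from $R$-bimodules to spectra, such that
\begin{enumerate}
\item the underlying spectrum of $\Gamma_i(R')$ is naturally equivalent to $\gamma_i(R')$;
\item $\gamma_i(M)$ is connective if $M=R$ or if $M$ is connective;
\item for every localizing invariant $E$ there is a natural fiber sequence
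$$E(R')\to E(\Gamma_0(R'))\to E(\Gamma_1(R')).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Call a right $R$-module $Z$ \emph{cellular} if it is the colimit of a sequence $0=Z_0\to Z_1\to\cdots$ whose successive cofibers are sums of unshifted copies of $R$. Then $Z\otimes_RM$ is connective for every connective left module $M$. Also, $\map_R(Z,M)$ is connective for every connective right module $M$. Indeed, it is the limit of a tower which starts at zero and whose fibers are products of copies of $M$. The maps in the tower are surjective on $\pi_0$, so there is no $\lim^1$-term in degree $-1$.

Let $X_1=R$, and let $X_{j+1}$ be the cofiber of a map to $X_j$ from a sum of copies of $\Sigma^{-1}R$ which is surjective on $\pi_{-1}$. Each $X_j$ is $(-1)$-connective, and $X_j\to X_{j+1}$ is zero on $\pi_{-1}$. So the colimit $X$ is cellular and connective. The cofiber $Y$ of $R\to X$ is cellular, and it is connective because $X$ and $\Sigma R$ are. Put $Z=X\oplus Y$.

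For a ring spectrum $R'$ under $R$, let $\mathcal D(R')$ be the thick subcategory of right $R'$-modules generated by $Z'=Z\otimes_RR'$. It contains $R'$, which is the fiber of $X\otimes_RR'\to Y\otimes_RR'$. Let $\Gamma_0(R')$ be the endomorphism ring spectrum of $Z'$ in $\mathcal D(R')$, and let $\Gamma_1(R')$ be the endomorphism ring spectrum of its image in $\mathcal D(R')/\Perf(R')$. By Morita theory there is a natural exact sequence
$$\Perf(R')\to\Perf(\Gamma_0(R'))\to\Perf(\Gamma_1(R')),$$
which gives (3).

Define $\gamma_0(M)=\map_R(Z,Z\otimes_RM)$, and let $\gamma_1(M)$ be the cofiber of the canonical map
$$Z\otimes_R\map_R(Z,M)\to\map_R(Z,Z\otimes_RM).$$
Statement (1) is clear for $i=0$. By the formula for mapping spectra in a Verdier quotient \cite[Theorem I.3.3]{NS}, $\Gamma_1(R')$ is the cofiber of
$$\operatorname*{colim}_{S\to Z'}\map_{R'}(Z',S)\to\map_{R'}(Z',Z'),$$
where $S$ runs through the perfect modules over $Z'$. For perfect $S$ we have $\map_{R'}(Z',S)\simeq S\otimes_{R'}\map_{R'}(Z',R')$. So the colimit is $Z\otimes_R\map_R(Z,R')$, which proves (1) for $i=1$.

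Finally, if $M=R$ or $M$ is connective, then both $Z\otimes_RM$ and $\Sigma M$ are connective. Hence $\gamma_0(M)$ and $\Sigma(Z\otimes_R\map_R(Z,M))$ are connective, and so is their extension $\gamma_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
If $(\sigma,T)$ is balanced, the identity of $M(\sigma,T)$ has finite order, divisible only by the primes that occur as torsion in its homology. If $a$ and $b$ annihilate the outer terms of a fiber sequence, then $ab$ annihilates the middle term. There are finitely many balanced pairs, so for connective ring spectra (1) follows from Proposition \ref{prop:connective}.

In general, apply Lemma \ref{lem:resolution} with $R=\A(0)$. Each map from $R$ to a vertex of $\A$ or $\B$ is $(-1)$-connected, so its cofiber is a connective bimodule. Hence $\Gamma_i\A$ and $\Gamma_i\B$ are diagrams of connective ring spectra. The exact functor $\gamma_i$ preserves $0$-connected maps and commutes with $\ifi$, so $\Gamma_if$ is admissible. The fiber sequence
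$$\df_E(f)\to\df_E(\Gamma_0f)\to\df_E(\Gamma_1f)$$
proves (1). As $\Gamma_i(0)=0$, it also proves the version with $\B=0$.

For (2), let $(\sigma,T)$ be a balanced pair such that $M=M(\sigma,T)$ has $p$-torsion in its homology. The restriction map
$$f\colon\Q\on\sigma\to\prod_{\tau\in T}\Q\on\tau$$
is admissible because $\map(M,\Q)=0$, and its target is zero if $T=\emptyset$. Its defect is $\map(M,\Kinv(\Q))$. Since $TC(\Q)$ is rational, this is the smash product of $K(\Q)$ with the dual of $M$. The dual of $M$ is bounded below and $p$-locally nontrivial, and $K(\Q)$ is connective with $K_0(\Q)=\Z$. So the two spectra have a $p$-locally nontrivial smash product, as one sees from its lowest homotopy group.
\end{proof}

\section{Small cubes and counterexamples}\label{sec:examples}

It remains to locate the first torsion. We regard lower sets in $P_n$ as simplicial complexes, allowing the empty complex, whose reduced homology is $\Z$ in degree $-1$. Homology now has integer coefficients.

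\begin{lemma}\label{lem:small}
The set $\Pi_0(P_n)$ is empty for $n\leq5$ and contains $2$ for $n\geq6$. The set $\Pi(P_n)$ is empty for $n\leq3$ and contains $2$ for $n\geq4$.
\end{lemma}
\begin{proof}
A complex $\sigma$ on at most five vertices is either the $4$-simplex or a subcomplex of its boundary $S^3$. The groups $\tilde H^j(\sigma)$ are always torsion free for $j\leq1$. For a subcomplex of $S^3$ and $j\geq2$, Alexander duality gives $\tilde H^j(\sigma)\cong\tilde H_{2-j}(S^3\setminus\sigma)$, which is also torsion free. So $\Pi_0(P_n)=\emptyset$ for $n\leq5$. For $n\geq6$, the six-vertex triangulation of $\mathbf{RP}^2$ shows that $2\in\Pi_0(P_n)$.

Let $n\leq3$ and let $(\sigma,T)$ be balanced. The maps
$$\phi_i\colon\bigoplus_{\tau\in T}\tilde H_i(\tau)\to\tilde H_i(\sigma),\qquad i=-1,0,1,$$
are rational isomorphisms of free abelian groups, and we must show that they are isomorphisms. Only the empty complex has homology in degree $-1$, and only the boundary of the triangle has homology in degree $1$. So each of $\phi_{-1}$ and $\phi_1$ is either the map between zero groups or the identity of $\Z$.

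Each $\tilde H_0(\tau)$ has a basis consisting of differences of vertices. Hence $\phi_0$ is the boundary map of a graph whose vertices are the components of $\sigma$. As $\phi_0$ is rationally onto, this graph is connected, and so $\phi_0$ is onto. Being injective as well, it is an isomorphism.

For $n\geq4$, let $\sigma$ be the complete graph on $\{1,2,3,4\}$, and let $T$ consist of its three cycles of length four. The coefficients of the edges $23$, $24$ and $34$ identify $H_1(\sigma)$ with $\Z^3$. The three cycles become
$$(1,0,1),\qquad(0,1,-1),\qquad(-1,1,0),$$
and the determinant of these vectors is $2$. All four graphs are connected. So $(\sigma,T)$ is balanced and $2\in\Pi(P_n)$.
\end{proof}

In the next two examples, graded algebras are regarded as ring spectra with zero differential. We use two standard properties of localizing invariants: they are Morita invariant, and they take the inclusion of the diagonal into a triangular matrix algebra to an equivalence. We also use that for a connective $\Q$-algebra the profinite terms in the definition of integral $TC$ vanish, so that $TC$ is negative cyclic homology $HC^-$.

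\begin{ex}\label{ex:triangular}
For $d=0$ or $d=1$, consider the graded endomorphism algebra of $\Q\oplus\Sigma^d\Q$. Its diagonal and its two triangular subalgebras form a homotopy cartesian square
$$\A=\left\{\begin{CD}
\left(\begin{smallmatrix}\Q&0\\0&\Q\end{smallmatrix}\right)@>>>
\left(\begin{smallmatrix}\Q&0\\ \Sigma^d\Q&\Q\end{smallmatrix}\right)\\
@VVV@VVV\\
\left(\begin{smallmatrix}\Q&\Sigma^{-d}\Q\\0&\Q\end{smallmatrix}\right)@>>>
\left(\begin{smallmatrix}\Q&\Sigma^{-d}\Q\\ \Sigma^d\Q&\Q\end{smallmatrix}\right)
\end{CD}\right\}.$$
Any localizing invariant $E$ takes the two maps out of the initial vertex to equivalences, and the other two to split surjections $E(\Q)\times E(\Q)\to E(\Q)$. So $\ifi E(\A)\simeq\Omega E(\Q)$. For $E=\Kinv$ this is rationally nontrivial, since $HC^-(\Q)$ vanishes in positive degrees and hence $\pi_1\Kinv(\Q)=\Q^\times$.

If $d=0$ the rings are discrete. If $d=1$ they are $(-1)$-connective, and the horizontal maps have fiber $\Q$, so they are $0$-connected.
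\end{ex}

\begin{ex}\label{ex:quiver}
Let $n\geq2$, $m\geq0$ and $r=n(m+2)$. Take a cyclically oriented quiver with $r$ vertices and $r$ arrows. Give $n$ of the arrows, called $y_1,\dots,y_n$, degree $m$, and give the other $n(m+1)$ arrows degree $-2$. The degrees add up to $-r$. Let $R$ be the path algebra over $\Q$ modulo all paths of length two, and put
$$\A(S)=R/(y_i\mid i\in S),\qquad S\subseteq\{1,\dots,n\}.$$
These ring spectra are $(-2)$-connective, and each edge of the cube has fiber $\Sigma^m\Q$. The underlying cube of spectra is a sum of cubes that are constant in some direction, so $\A$ is homotopy cartesian.

For $S\neq\emptyset$ the algebra $\A(S)$ is triangular, so its projection to the diagonal $D=\Q^r$ is an $E$-equivalence. Hence
$$\ifi E(\A)\simeq\hofib\{E(R)\to E(D)\}.$$
Let $e_1,\dots,e_r$ be the vertex idempotents. Replacing the generator $\bigoplus e_iR$ of $\Perf(R)$ by $\bigoplus\Sigma^{d_i}e_iR$ changes the degrees of the arrows by the differences of consecutive $d_i$, and is compatible with the projection to $D$. As the degrees add up to $-r$, we may in this way give every arrow degree $-1$. So we may replace $R$ by the trivial square zero extension $D\oplus\Omega W$, where $W$ is the span of the arrows placed in degree zero.

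By \cite[Theorem D]{LT2}, every localizing invariant takes the square
$$\begin{CD}D\oplus\Omega W@>>>D\\@VVV@VVV\\D@>>>T_D(W)\end{CD}$$
to a homotopy cartesian square, where $T_D(W)$ is the tensor algebra. In our case $T_D(W)$ is the ordinary path algebra of the quiver, which is the ring of matrices in $M_r(\Q[t])$ that are upper triangular modulo $t$. The ideal generated by the arrows contains $tM_r(\Q[t])$, and the quotient is nilpotent. For truncating $E$ we conclude that
$$\ifi E(\A)\simeq\Omega E(tM_r(\Q[t]))\simeq\Omega E(t\Q[t]).$$
Both $K$ and $HP$ take $\Q[t]\to\Q$ to an equivalence. So $\Kinv(t\Q[t])$ is the relative cyclic homology of this map, whose $\pi_0$ is $t\Q[t]$. Thus $\ifi\Kinv(\A)$ is rationally nontrivial.
\end{ex}

\subsection{Proofs of the results in the introduction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The iterated fiber of $trc_\A$ is $\ifi\Kinv(\A)$, so it is enough to treat a truncating invariant $E$. Order the directions so that the maps in the first $n-1$ of them are $0$-connected. Then $\A$ is an admissible map $f$ of $P_{n-1}$-diagrams, and $\ifi E(\A)=\df_E(f)$. Theorem \ref{thm:poset} gives (2).

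If $n\leq4$, then $\Pi(P_{n-1})$ is empty by Lemma \ref{lem:small}, so the defect is annihilated by $1$. If $n=5$ and all the maps are $0$-connected, we use instead the admissible map $\A\to0$ of $P_5$-diagrams and the fact that $\Pi_0(P_5)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Cases (1) and (2) follow from Theorem \ref{thm:poset}(2) and Lemma \ref{lem:small}, applied to $\Pi_0(P_n)$ and $\Pi(P_{n-1})$, respectively. For (3), take Example \ref{ex:triangular} with $d=0$ and extend it to an $n$-cube by zero rings, which does not change the iterated fibers. Case (4) is the same example with $d=1$, and case (5) is Example \ref{ex:quiver}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
The functor $HP(-\otimes\Q)$ and the homotopy fiber of the Chern character $K(-)\otimes\Q\to HC^-(-\otimes\Q)$ are truncating invariants \cite[Section 3]{LT}. Their values are rational, so by Theorem \ref{thm:main}(2) they take $\A$ to homotopy cartesian cubes. Now use the fiber sequence $\Sigma HC\to HC^-\to HP$.
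\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
View the cube as an admissible map of $P_{n-1}$-diagrams, and return to the proof of Proposition \ref{prop:connective}.

In case (1), reducing $\pi_0$ modulo $p$ is a termwise nil-isomorphism, so only the layers for $k=\F_p$ are needed. By Propositions \ref{prop:balanced} and \ref{prop:layer}, all the finite spectra that occur then have trivial mod $p$ homology. Their identity maps therefore have orders prime to $p$.

In case (2) we have $I_{S\cup S'}=I_S+I_{S'}$ and $J_{S\cup S'}=J_S+J_{S'}$, and this persists modulo any prime. For a layer that is not negligible, $\sigma=\{S\mid I_S\subseteq\fa\}$ is then closed under unions. If a lower set $\rho$ is not closed under unions, there is an $S\notin\rho$ with $J_S\subseteq Q_\rho$. Then $L'_\rho=Q'_\rho$, so $\rho\notin T$. Also $C_S^2\subseteq\sum_{S'\in\rho}C_{S'}$, so $C[\rho]$ is nilpotent.

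Hence only lower sets closed under unions contribute. Such a lower set $\rho$ is either a simplex, with $\|\rho\|$ contractible, or the empty complex, with $\|\rho\|=\ess$. So $T$ has at most one member, namely the empty complex, and every finite spectrum that contributes in Proposition \ref{prop:layer} is contractible or a sphere. Since it is rationally trivial, it is contractible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cor}
Guillermo Corti\~nas.
\newblock The obstruction to excision in $K$-theory and in cyclic homology.
\newblock {\em Invent. Math.}, 164(1):143--173, 2006.

\bibitem{CQ}
Joachim Cuntz and Daniel Quillen.
\newblock Excision in bivariant periodic cyclic cohomology.
\newblock {\em Invent. Math.}, 127(1):67--98, 1997.

\bibitem{DGM}
Bj{\o}rn Ian Dundas, Thomas G. Goodwillie, and Randy McCarthy.
\newblock {\em The local structure of algebraic K-theory}, volume 18 of {\em Algebra and Applications}.
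\newblock Springer, London, 2013.

\bibitem{DK08}
Bj{\o}rn Ian Dundas and Harald {\O}yen Kittang.
\newblock Excision for $K$-theory of connective ring spectra.
\newblock {\em Homology Homotopy Appl.}, 10(1):29--39, 2008.

\bibitem{DK}
Bj{\o}rn Ian Dundas and Harald {\O}yen Kittang.
\newblock Integral excision for $K$-theory.
\newblock arXiv:1009.3044, 2010.

\bibitem{GH}
Thomas Geisser and Lars Hesselholt.
\newblock Bi-relative algebraic $K$-theory and topological cyclic homology.
\newblock {\em Invent. Math.}, 166(2):359--395, 2006.

\bibitem{LT}
Markus Land and Georg Tamme.
\newblock On the $K$-theory of pullbacks.
\newblock {\em Ann. of Math. (2)}, 190(3):877--930, 2019.

\bibitem{LT2}
Markus Land and Georg Tamme.
\newblock On the $K$-theory of pushouts.
\newblock arXiv:2304.12812, 2023.

\bibitem{Levy}
Ishan Levy.
\newblock The algebraic K-theory of the $K(1)$-local sphere via TC.
\newblock arXiv:2209.05314, 2022.

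\bibitem{LS}
Ishan Levy and Vladimir Sosnilo.
\newblock $c$-structures and trace methods beyond connective rings.
\newblock arXiv:2509.14774, 2025.

\bibitem{NS}
Thomas Nikolaus and Peter Scholze.
\newblock On topological cyclic homology.
\newblock {\em Acta Math.}, 221(2):203--409, 2018.

\end{thebibliography}

\end{document}
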